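\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\S{{\mathcal S}}
\def\A{{\mathcal A}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{eg}[defi]{Example}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{probA}{Problem A(1)}

\begin{document}

\title[Polynomials are algebraically concise]{A short proof that polynomials are algebraically concise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial in the free algebra over a field $K$ whose values in a $K$-algebra $A$ span a finite-dimensional subspace. Jespers, Riley and Shahada proved that these values generate a finite-dimensional subalgebra, provided that $K$ is large enough relative to the degrees of $f$. We give a short, self-contained proof of their theorem. It rests on the fact that $f(ca_1,\ldots,ca_n)=cq$ and $f(a_1c,\ldots,a_nc)=qc$ for one and the same element $q$. We then use this factorization to remove the restriction on $K$, which answers a question of the same authors.
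\end{abstract}

\maketitle

\section{Verbal subspaces and subalgebras}

All algebras below are associative algebras over a field $K$, with or without an identity. We write $A_1$ for the algebra obtained by adjoining an identity to $A$, and we put $[a,b]=ab-ba$.

\begin{defi}
Let $f=f(x_1,\ldots,x_n)$ be a polynomial in the free algebra $K\langle X\rangle$.
\begin{enumerate}
\item The {\em verbal subspace} $\S_A(f)$ of an algebra $A$ is the span of the {\em $f$-values} $f(a_1,\ldots,a_n)$, where $a_i\in A$. The {\em verbal subalgebra} $\A_A(f)$ is the subalgebra that they generate.
\item The polynomial $f$ is {\em algebraically concise} if $\dim\S_A(f)<\infty$ implies $\dim\A_A(f)<\infty$, for every algebra $A$.
\item The polynomial $f$ is {\em homogeneous} if, for each $i$, all of its monomials have the same degree in $x_i$.
\end{enumerate}
\end{defi}

Our polynomials have no constant term. Nothing is lost by this for unital algebras, since a nonzero constant term merely adds $K1$ to both $\S_A(f)$ and $\A_A(f)$.

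Jespers, Riley and Shahada posed the following problem in \cite{JRS}.

\begin{probA}
Are all polynomials algebraically concise?
\end{probA}

Their main theorem gives a positive answer unless $K$ is small.

\begin{thm}[Theorem 1.7 in \cite{JRS}]\label{main}
Let $f\in K\langle X\rangle$, and let $m$ be the largest degree of $f$ in a single indeterminate. Then $f$ is algebraically concise in each of the following cases:
\begin{enumerate}
\item $|K|\ge m+1$;
\item $|K|\ge m$ and $f$ is homogeneous.
\end{enumerate}
This covers all polynomials over infinite fields and all multilinear polynomials over finite fields.
\end{thm}

The proof in \cite{JRS} splits $f$ into homogeneous components and invokes results of Stewart on derivations. It then shows that the values of $[f,x_{n+1}]$ generate a finite-dimensional ideal, and reduces exponents in the quotient, where the $f$-values are central. Our proof needs no homogeneous components, no auxiliary ideal and no quoted result. The point is that exponents can be reduced in $A$ itself, without any commutativity. Under the hypotheses of the theorem, if $V=\S_A(f)$ and $f$ has total degree $d$, then
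$$b^dV\subseteq V+bV+\cdots+b^{d-1}V\qquad\text{for every } b\in A.$$

\begin{eg}
For $f=[x_1,x_2]$, this inclusion is expressed by the identity
$$b^2[a_1,a_2]=b\big([ba_1,a_2]+[a_1,ba_2]\big)-[ba_1,ba_2].$$
\end{eg}

A variant of the method solves Problem A(1) completely.

\begin{thm}\label{all}
Every polynomial over every field is algebraically concise.
\end{thm}

This includes the two cases singled out as open in \cite{JRS}.

\begin{cor}
Over any finite field of characteristic $p$, the powers $x_1^{p^k}$ and the Engel polynomials $[x_1,x_2,\ldots,x_2]$ are algebraically concise.
\end{cor}

Section 2 contains the whole proof of Theorem \ref{main}. The other two sections are supplements: Section 3 proves Theorem \ref{all}, and Section 4 recovers the numerical bound of \cite{JRS} in a slightly sharper form.

The notion of conciseness goes back to Philip Hall's work on verbal subgroups, and it was carried over to nonassociative algebras by Stewart \cite{STW}. That $\S_A(f)$ is a Lie ideal when $K$ is large enough is known; see \cite{STW}, Theorem 2.3 in \cite{BK} and Theorem 2.3 in \cite{JRS}. Here it drops out of the same calculation as the inclusion above. Lemma \ref{coeff} is the standard interpolation argument, and the reordering of products modulo shorter ones is familiar from the Poincar\'e--Birkhoff--Witt theorem (see also Lemma 2.4 in \cite{JRS}). The telescoping sum in Lemma \ref{key} is borrowed from the adjugate proof of the Cayley--Hamilton theorem. The substitution $x_i\mapsto(1+z)x_i$, with a similar cancellation, occurs in the Razmyslov--Zubrilin theory of alternating polynomials; see Sections 2.1 and 2.2 in \cite{KR}. What is new here, to our knowledge, is the application of these devices to conciseness. Section 3 also uses Chevalley's theorem \cite{Che}, and its last step follows the proof of the Artin--Tate lemma \cite{AT}.

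\section{Proof of Theorem \ref{main}}

For the rest of the paper, fix an algebra $A$ and a nonzero polynomial
$$f=\sum\alpha_{i_1\ldots i_k}\,x_{i_1}x_{i_2}\cdots x_{i_k}$$
of total degree $d$, and put $V=\S_A(f)$ and $B=\A_A(f)$. Given an $f$-value $v=f(a_1,\ldots,a_n)$, insert an element $c$ between all adjacent factors:
$$q(c)=\sum\alpha_{i_1\ldots i_k}\,a_{i_1}c\,a_{i_2}c\cdots c\,a_{i_k}.$$
Here $c$ may lie in any unital algebra containing $A$. Plainly,
\begin{equation}\label{fact}\tag{$*$}
q(1)=v,\quad c\,q(c)=f(ca_1,\ldots,ca_n),\quad q(c)\,c=f(a_1c,\ldots,a_nc).
\end{equation}

In this section we assume that hypothesis (1) or (2) of Theorem \ref{main} holds. The letters $T,T_1,\ldots,T_n$ denote central indeterminates.

\begin{lem}\label{coeff}
For all $a_i,b_i\in A$, every coefficient of the polynomial $P=f(a_1+T_1b_1,\ldots,a_n+T_nb_n)$ lies in $V$.
\end{lem}

\Proof
Let $P_j$ be obtained from $P$ by setting $T_i=0$ for all $i>j$. We show by induction on $j$, for all $a_i,b_i$ at once, that $P_j$ has its coefficients in $V$. This is clear for $j=0$.

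For $j\ge1$, view $P_j$ as a polynomial in $T_j$ and reduce its coefficients modulo the subspace $V[T_1,\ldots,T_{j-1}]$. The result vanishes at each $\lambda\in K$, by induction with $a_j+\lambda b_j$ in place of $a_j$. Its degree is at most $m$. If $f$ is homogeneous, its degree is at most $m-1$, because the coefficient of $T_j^m$ in $P_j$ is either $0$ or $P_{j-1}$ with $b_j$ in place of $a_j$. In both cases the degree is less than $|K|$, so the reduced polynomial is zero.
\qed

\begin{lem}\label{key}
For every $b\in A$, we have
\begin{enumerate}
\item $[b,V]\subseteq V$; and
\item $b^dV\subseteq V+bV+\cdots+b^{d-1}V$.
\end{enumerate}
\end{lem}

\Proof
Let $v$ be an $f$-value, take $c=1-Tb\in A_1[T]$, and write $q(c)=\sum_j q_jT^j$. Then $q_0=v$. Also $q_d=0$, since $c$ occurs at most $d-1$ times in each term of $q(c)$. By \eqref{fact} and Lemma \ref{coeff}, with every $T_i$ set equal to $T$, the coefficients of $c\,q(c)$ and $q(c)\,c$ lie in $V$. In other words,
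$$bq_{j-1}-q_j\in V\quad\text{and}\quad q_{j-1}b-q_j\in V\qquad(j\ge1).$$
Subtracting these for $j=1$ gives $bv-vb\in V$, which proves (1). Part (2) follows from the telescoping sum
$$b^dv=\sum_{j=1}^d b^{d-j}(bq_{j-1}-q_j).$$
\qed

We can now prove Theorem \ref{main}, with an explicit bound.

\begin{thm}\label{count}
If $V$ has finite dimension $t$, then $\dim B\le d^t-1+t$.
\end{thm}

\Proof
The algebra $B$ is spanned by the nonempty words in a basis $z_1,\ldots,z_t$ of $V$. By part (1) of Lemma \ref{key}, permuting the letters of a word changes it only by a linear combination of shorter words. A word of length greater than $d$ in which some $z_i$ occurs at least $d$ times can be permuted so as to begin with $z_i^dz_j$, for some $j$. By part (2), it is then a linear combination of shorter words. By induction on length, $B$ is spanned by $z_1^d,\ldots,z_t^d$ and the nonempty words $z_1^{k_1}\cdots z_t^{k_t}$ with all $k_i<d$.
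\qed

\section{Small base fields}

We now drop the hypotheses of Theorem \ref{main} and assume only that $\dim V=t$ is finite. Lemma \ref{coeff} is no longer available, but \eqref{fact} still shows that $c\,q(c)$ and $q(c)\,c$ lie in $V$ for all $c\in A_1$. This yields a substitute for each part of Lemma \ref{key}. For part (2), we use a finite difference in place of interpolation.

\begin{lem}\label{algebraic}
Every element $b$ of $B$ is algebraic over $K$.
\end{lem}

\Proof
For $I\subseteq\{1,\ldots,d\}$, put $g_I=1+\sum_{i\in I}T^i\in K[T]$ and $c_I=g_I(b)$. For any $f$-value $v$, with $q$ as in Section 2, we have
$$\sum_I(-1)^{|I|}q(c_I)=0.$$
Indeed, in the expansion, a term $a_{i_1}b^{e_1}a_{i_2}\cdots b^{e_{k-1}}a_{i_k}$ arises for exactly those $I$ that contain all of its nonzero exponents $e_j$. There are fewer than $d$ such exponents, so the signs cancel.

Let $g=\prod_Ig_I$, a monic polynomial of degree $N$, say. Multiplying on the left by $g(b)$ and isolating the term with $I=\emptyset$, we obtain
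$$g(b)\,v=-\sum_{I\ne\emptyset}(-1)^{|I|}\,(g/g_I)(b)\cdot c_I\,q(c_I).$$
On the right, $\deg(g/g_I)<N$ and $c_I\,q(c_I)\in V$. Hence $b^Nv$ lies in the finite-dimensional space $U=V+bV+\cdots+b^{N-1}V$. As $v$ was arbitrary, $bU\subseteq U$, and so $\chi(b)U=0$ for some nonzero $\chi\in K[T]$. Since $b\in B\subseteq VA_1$, it follows that $\chi(b)b=0$.
\qed

The substitute for part (1) uses Chevalley's theorem \cite{Che}: {\em if $K$ is finite and $s>kd$, then any $k$ polynomials in $K[y_1,\ldots,y_s]$ of degree at most $d$ with zero constant term have a common zero in $K^s\setminus\{0\}$.}

\begin{lem}\label{centralizer}
If $K$ is finite, then the centralizer of any $f$-value $v$ has codimension at most $2dt$ in $A$.
\end{lem}

\Proof
It suffices to show that every subspace $E\subseteq A$ of dimension $2dt+1$ contains a nonzero element commuting with $v$. Choose a linear map $\pi\colon A\to K^t$ that is injective on $V$. For $u\in E$, put $c=1+u$. The $2t$ coordinates of
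$$\pi(c\,q(c)-v)\quad\text{and}\quad\pi(q(c)\,c-v)$$
are polynomials of degree at most $d$ in the coordinates of $u$, and they vanish at $u=0$. By Chevalley's theorem, they all vanish at some $u\ne0$. Since $c\,q(c)$, $q(c)\,c$ and $v$ lie in $V$, these three elements are then equal. Thus $cv=c\,q(c)\,c=vc$, so $u$ commutes with $v$.
\qed

\noindent{\sl Proof of Theorem \ref{all}.}
By Theorem \ref{main}, we may assume that $K$ is finite. Since $B$ is generated by $t$ values of $f$, Lemma \ref{centralizer} shows that its centre $Z$ has finite codimension in $B$. Choose a finite-dimensional subspace $W\supseteq V$ with $B=W+Z$, and then a finite-dimensional subspace $Y\subseteq Z$ with $W^2\subseteq W+Y$. Let $R$ be the subalgebra of $A_1$ generated by $1$ and $Y$. By Lemma \ref{algebraic}, $R$ is generated by finitely many commuting algebraic elements, so it is finite-dimensional. The finite-dimensional space $R+RW$ is closed under multiplication and contains $V$. Hence it contains $B$.
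\qed

\section{Bounds on the verbal subalgebra}

We return to the hypotheses of Theorem \ref{main}, with $\dim V=t$ finite. Let $r$ be the least integer such that each homogeneous component of $f$ has degree between $1$ and $r$ in some indeterminate. Theorem 2.7 in \cite{JRS} gives
$$\dim B\le r^t-1+tr^{t-1}+t(t^2+1).$$
Theorem \ref{count} is sharper when $r=d$, as happens in one indeterminate, but it can be weaker when $r<d$. The following bound is never weaker than that of \cite{JRS}. Its proof combines our count with their passage to a quotient, which is needed only for this numerical refinement.

\begin{prop}
With the notation above, $\dim B\le r^t-1+t(t+2)$.
\end{prop}

\Proof
Let $W$ be the span of all $[v,a]$ with $v\in V$ and $a\in A$. Then $J=WA_1$ is an ideal, because $b[v,a]=[v,ba]-[v,b]a$. By Lemma \ref{key}, $W\subseteq V$, so $W$ is spanned by at most $t$ commutators $[v,a]$. For each of them, the centralizer $C$ of $v$ in $A_1$ has codimension at most $t$, and $[v,a]C=[v,aC]\subseteq W$. Therefore $\dim J\le t+t^2$.

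It remains to bound the dimension of the image of $B$ in $A/J$ by $r^t-1+t$. So we may assume that $V$ is central, of dimension at most $t$. Lemma \ref{coeff}, with all $a_i=0$, shows that $V$ is spanned by the values of the homogeneous components $h$ of $f$. If $h$ has degree $e$ in $x_i$, where $1\le e\le r$, then for $z\in V$ we have
$$z^rh(a_1,\ldots,a_n)=z^{r-e}h(a_1,\ldots,za_i,\ldots,a_n)\in z^{r-e}V.$$
The proof of Theorem \ref{count} now applies with $r$ in place of $d$.
\qed

\end{document}
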